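\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\baselineskip 14pt

\title{Finitely generated simple groups without generalized torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nontrivial finitely generated bi-orderable group maps onto $\Z$, so it is never simple.
We show that the absence of generalized torsion has no such consequence, even for left-orderable groups:
every countable left-orderable group without generalized torsion embeds in a finitely generated simple group with the same two properties.
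The simple groups are limits of amalgamated free products, the first of which is assembled from the given group and copies of the figure-eight knot group.
We also answer in the negative a question of Ito, Motegi and Teragaito on generalized torsion and torus decompositions of $3$--manifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

An element $g \ne 1$ of a group is called a \emph{generalized torsion element} when the semigroup generated by its conjugacy class contains $1$.
A group is \emph{left-orderable} if it has a total order preserved by left multiplication, and \emph{bi-orderable} if it has one preserved by right multiplication as well.
A group has no generalized torsion exactly when each nontrivial element is positive in some bi-invariant \emph{partial} order.
Thus the absence of generalized torsion is bi-orderability tested on one element at a time,
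and a basic problem in the subject is how much of the theory of bi-orderable groups holds under this weaker hypothesis.

Some of it does hold.
Ito, Motegi and Teragaito \cite{IMT} proved that the class of groups without generalized torsion is closed under free products, which settled \cite[Problem 16.49]{KM}.
Their motivation was the conjecture of \cite{MT} that the two classes contain the same $3$--manifold groups.
Cai and Clay \cite{CC} later disproved that conjecture.
They also found a group without generalized torsion which is not left-orderable, which settled \cite[Problem 16.48]{KM}.

The basic structural fact about a nontrivial finitely generated bi-orderable group is that it maps onto $\Z$; see \cite{CR}.
So although there are simple bi-orderable groups \cite{Che}, none is finitely generated.
Whether a finitely generated simple group can be left-orderable was a long-standing problem \cite[Problem 16.50]{KM}.
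Hyde and Lodha \cite{HL} gave the first examples,
and Darbinyan and Steenbock \cite{DS} embedded every countable left-orderable group in one.
Left-orderability does not exclude generalized torsion, so we are led to ask:

\begin{question}
\label{main_question}
Does every finitely generated simple group have a generalized torsion element?
\end{question}

For amenable groups the answer is yes in a strong form.
By \cite[Theorem B]{Am}, all nontrivial elements of an infinite finitely generated simple amenable group are generalized torsion elements.
Our main theorem says that in general the answer is no.

\begin{theorem}
\label{main}
Let $A$ be a countable left-orderable group without generalized torsion.
Then $A$ embeds in an infinite group $G$ such that:
\begin{itemize}
\item $G$ is finitely generated and simple.
\item $G$ has no generalized torsion element.
\item $G$ is left-orderable.
\end{itemize}
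Moreover, $G$ has an element of stable commutator length at least $\frac{1}{2}$.
\end{theorem}

We know of no earlier example of a finitely generated simple group without generalized torsion.
The last assertion implies that $G$ has infinite commutator width.
The first finitely generated simple groups with that property are due to Muranov \cite{Mur}.

\begin{corollary}
\label{continuum}
Every countable bi-orderable group embeds in a finitely generated simple group without generalized torsion.
There are continuum many isomorphism classes of finitely generated simple groups without generalized torsion.
\end{corollary}

Simple groups are often made by adding small cancellation relations.
But one such relation can already say that a product of conjugates of some element is trivial, so small cancellation alone gives no control over generalized torsion.
We keep an action on a tree throughout.
The group $G$ is the limit of a sequence of surjections between amalgamated free products, whose edge groups are bi-ordered and grow at each step.
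Each new part of the edge group is infinitesimal relative to the old part, and this excludes generalized torsion.
Nevertheless each new part normally generates the whole group, and this leads to simplicity.
The idea of making an amalgam simple through an infinitely generated edge group goes back to Camm \cite{Camm},
and our steps are modelled on Dunwoody's folding sequences \cite{Dun}.

The tools that we use for trees also apply to torus decompositions.
It was shown in \cite{IMT} that a $3$--manifold group can have generalized torsion although no decomposing piece has any.
That paper ends by asking whether, in this situation, all generalized torsion elements are conjugate into the fundamental groups of the decomposing tori.
They are not, but a weaker statement is true.

\begin{theorem}\
\label{torus}
\begin{enumerate}
\item
Let $M$ be a compact, orientable, irreducible $3$--manifold with empty or toroidal boundary, and let $M_1, \dots, M_n$ be the pieces of its torus decomposition.
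If no $\pi_1(M_i)$ has generalized torsion, then every generalized torsion element of $\pi_1(M)$ is conjugate into some $\pi_1(M_i)$.
\item
There are infinitely many closed such $M$, with three pieces and every $\pi_1(M_i)$ bi-orderable,
for which some generalized torsion element of $\pi_1(M)$ is not conjugate into the fundamental group of any decomposing torus.
\end{enumerate}
\end{theorem}

The first assertion is a short consequence of an estimate of Chen and Heuer \cite{CH}.

\medskip

Section~\ref{trees} collects what we need about trees of groups, and introduces the property that is carried through the induction.
In Section~\ref{simple} we construct the simple groups and prove Theorem~\ref{main} and Corollary~\ref{continuum}.
Theorem~\ref{torus} is proved in Section~\ref{JSJ}.

\bigskip

\section{Generalized torsion and trees of groups}
\label{trees}

\subsection{Cones and convex subgroups}

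A \emph{cone} in a group $V$ is a subset, possibly empty, which is closed under products and conjugation and does not contain $1$.
An element $g \ne 1$ lies in a cone if and only if it is not a generalized torsion element.
If $P$ is a cone, then so is $P^{-1}$.

We call a subgroup $K \le V$ \emph{convex} if the coset space $V/K$ has a $V$--invariant total order.
(The usual term is \emph{left relatively convex} \cite{ADS}.)
Thus $V$ is left-orderable if and only if $\{1\}$ is convex.
Convexity is transitive.
Indeed, if $K$ is convex in $D$ and $D$ is convex in $V$, we translate the order of $D/K$ to every fiber of $V/K \to V/D$, and order $V/K$ lexicographically.

Following \cite{CH}, we say that $K$ is \emph{relatively torsion-free} in $V$ if
\[
a k_1 a k_2 \cdots a k_m \ne 1 \quad \text{for all } a \in V - K,\ m \ge 1,\ k_1, \dots, k_m \in K.
\]
A convex subgroup is relatively torsion-free.
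To see this, reverse the order if necessary so that $aK > K$.
Then each $ak_i$ sends $\{x \in V/K \mid x \ge K\}$ into $\{x \mid x > K\}$, and so does their product.

\begin{example}
\label{figure_eight}
Let $L$ be the figure-eight knot group, with meridian $\mu$ and longitude $\lambda$.
Let $\tau : L \to \Z$ be the abelianization, with $\tau(\mu) = 1$ and $\tau(\lambda) = 0$.
The group $L$ is normally generated by $\mu$, and it is bi-orderable \cite{PR}.
Since the knot is hyperbolic, $T = \langle \mu, \lambda \rangle \cong \Z^2$ is the centralizer of each of its nontrivial elements.
So $gT \mapsto g \mu g^{-1}$ is injective, and a bi-ordering of $L$ pulls back to an invariant order on $L/T$.
Hence $T$ is convex.

Fix a bi-ordering with $\lambda > 1$, and put
\[
P_\mu = \{ g \mid \tau(g) > 0 \}, \qquad P_\lambda = \{ g \mid \tau(g) = 0,\ g > 1 \}.
\]
These are cones, $P_\mu \cup P_\lambda$ is the positive cone of a bi-ordering of $L$, and
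\[
P_\mu \cap T = \{ \mu^a \lambda^b \mid a > 0 \}, \qquad P_\lambda \cap T = \{ \lambda^b \mid b > 0 \}.
\]
\end{example}

\medskip

\subsection{Hyperbolic and elliptic elements}

In this subsection $G$ is the fundamental group of a finite graph of groups, with vertex groups $G_v$ and edge groups $G_e$.
An element is \emph{elliptic} if it is conjugate into a vertex group, and \emph{hyperbolic} otherwise.
Let $X$ be a corresponding graph of spaces.
By the edge space $X_e$ we mean the middle level of the cylinder $X_e \times [0,1]$.

The three results below are known.
We quote the first and include short proofs of the other two.

\begin{theorem}[{\cite[Theorem 17]{ADS}}]
\label{convex_vertex}
If every edge group is convex in its vertex groups, then every vertex group is convex in $G$.
\end{theorem}

The next estimate is due to Chen \cite{Chen} for free products, and to Chen and Heuer \cite{CH} in general.
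Its use against generalized torsion comes from \cite{IMT}.

\begin{lemma}
\label{hyperbolic}
Assume that every edge group is relatively torsion-free in its vertex groups, and let $g \in G$ be hyperbolic.
\begin{enumerate}
\item The nonempty products of conjugates of $g$ form a cone which contains no elliptic element.
\item If $g^k$ is a product of $c$ commutators and $k \ge 1$, then $2c - 1 \ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $g$ by a loop $\gamma$ in cyclically reduced form, crossing the edge spaces at their base points.
Number the crossings $1, \dots, n$ in order.
Call the path from crossing $j$ to crossing $j+1$ (modulo $n$) \emph{side $j$}.

Let $S \to X$ be a map of a compact, connected, oriented surface.
Suppose that some boundary components cover $\gamma$ positively, with total degree $k \ge 1$, and that the others map into vertex spaces.
We show that
\begin{equation}
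\label{euler}
\chi(S) \le -k.
\end{equation}
Make the map transverse to the edge spaces.
Their preimage consists of circles and of $\alpha$ proper arcs.
The two ends of an arc are crossings of the same edge space in opposite directions, so they have different numbers.
Cut $S$ along the arcs, and let $d$ be the number of disks among the resulting pieces.
Then $\chi(S) \le d - \alpha$.

As we go around the boundaries of all the pieces, we traverse each arc once in each direction.
Call a traversal an \emph{ascent} if it leads to the crossing with the larger number.
There are exactly $\alpha$ ascents.

Consider a boundary circle of a piece which runs through the sides $j_1, \dots, j_m$ in cyclic order.
The arc after side $j_r$ goes from crossing $j_r + 1$ to a different crossing $j_{r+1}$.
If $j_r = n$, it starts at crossing $1$ and is an ascent.
If $j_r < n$, it is an ascent exactly when $j_{r+1} > j_r$.
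So the number of ascents on this circle is
\[
\#\{ r \mid j_r = n \} + \#\{ r \mid j_{r+1} > j_r \}.
\]
Over all circles, the first terms add up to $k$.
The second term vanishes only if all $j_r$ are equal to some $j$.
In that case side $j$ enters and leaves its vertex space through the same end of the same edge $e$, and so represents an element $a \in G_v - G_e$.
The circle then represents $a k_1 \cdots a k_m$ with $k_i \in G_e$, which is nontrivial.
Hence the second term is at least $1$ for each disk.
Therefore $\alpha \ge k + d$, and \eqref{euler} follows.

If a product of $k$ conjugates of $g$ were elliptic, in particular if it were trivial, there would be such a surface with $\chi(S) = 1 - k$.
This proves (1).
For (2), apply \eqref{euler} to a surface of genus $c$ with one boundary component.
\end{proof}

We say that cones $P_v \subset G_v$ are \emph{compatible} if, for each edge $e$, the cones at its two ends meet $G_e$ in the same set.
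For amalgams, the following is \cite[Theorem 4.1]{CC}.

\begin{lemma}
\label{elliptic}
For compatible cones $P_v$ there is a cone $P$ in $G$ with $P \cap G_v = P_v$ for all $v$.
\end{lemma}

\begin{proof}
Let $P$ be the set of nonempty products of conjugates of elements of $\bigcup P_v$.
It is enough to show that $P \cap G_v \subset P_v$, since this also gives $1 \notin P$.

For $x \in P \cap G_v$, take a map to $X$ from a disk with at least one hole, sending every boundary circle into a vertex space,
such that the outer boundary represents $x$ and the holes represent elements of $\bigcup P_v$.
All circles are oriented counterclockwise.
After making the map transverse, the edge spaces pull back to disjoint circles.
These cut the surface into planar pieces, each of which maps into a vertex space up to homotopy.

We claim that the outer circle of a piece over a vertex $u$ represents an element of $P_u$ if it surrounds a hole, and represents $1$ otherwise.
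Argue by induction from the inside.
By the inductive hypothesis and compatibility, each inner circle of the piece represents an element of $P_u$ if it is a hole or surrounds one, and represents $1$ otherwise.
The outer circle represents a product of $G_u$--conjugates of these elements, so the claim follows.
For the outermost piece it says that $x \in P_v$.
\end{proof}

\medskip

\subsection{Admissible pairs}

\begin{definition}
\label{admissible}
Let $K$ be a nontrivial subgroup of $V$, equipped with a bi-ordering whose positive cone is $C$.
The pair $(V, K)$ is \emph{admissible} if
\begin{enumerate}
\item $K$ is convex in $V$, and
\item for each $g \ne 1$ in $V$ there is a cone $P$ in $V$, containing $g$ or $g^{-1}$, such that $P \cap K = \emptyset$ or $P \cap K = C$.
\end{enumerate}
\end{definition}

Applying (2) to an element of $C$, we see that some cone of $V$ meets $K$ exactly in $C$.
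If $K'$ is a nontrivial convex subgroup of $K$, then $(V, K')$ is admissible for the restricted order.

\begin{lemma}
\label{amalgam}
Suppose that $(V, K)$ and $(V', K)$ are admissible for the same order on $K$.
Then $V *_K V'$ is left-orderable and has no generalized torsion.
\end{lemma}

\begin{proof}
By Theorem~\ref{convex_vertex}, each term of $\{1\} \le K \le V \le V *_K V'$ is convex in the next.
So the amalgam is left-orderable.
Hyperbolic elements lie in cones by Lemma~\ref{hyperbolic}.
For $g \ne 1$ in $V$, take $P$ as in Definition~\ref{admissible}.
It is compatible either with the empty cone of $V'$, or with a cone of $V'$ which meets $K$ in $C$.
By Lemma~\ref{elliptic}, $g$ lies in a cone of the amalgam.
The same argument applies to $V'$.
\end{proof}

\bigskip

\section{Simple groups without generalized torsion}
\label{simple}

\subsection{Reduction to finitely generated groups}

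We first check that the embedding of B.~H.~Neumann and H.~Neumann \cite{NN} preserves our hypotheses.
In this section $[x,y] = xyx^{-1}y^{-1}$.

\begin{lemma}
\label{two_generators}
A countable left-orderable group without generalized torsion embeds in a two-generator group with the same properties.
\end{lemma}

\begin{proof}
For a group $H$, let $\widehat{H} = F \rtimes \langle s \rangle$.
Here $F$ is the group of functions $\Z \to H$ whose support is bounded below, and $(sfs^{-1})(n) = f(n-1)$.
Call the first nontrivial value of $f \ne 1$ its leading value.
If $Q \subset H - \{1\}$ is a semigroup, then the functions with leading value in $Q$ form a semigroup, and this is a cone in $\widehat{H}$ when $Q$ is a cone.
Since $\widehat{H}/F \cong \Z$, the group $\widehat{H}$ inherits from $H$ both left-orderability and the absence of generalized torsion.

Let $A = \{ a_1, a_2, \dots \}$.
In $\widehat{A}$, put $b_0 = s$, and for $i \ge 1$ let $b_i$ be the function with value $a_i$ for $n \ge 0$ and $1$ for $n < 0$.
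Then $[b_i, b_0]$ is supported at $0$ and has value $a_i$ there.

Now take $H = \widehat{A}$, and write $u$ for the shift in $\widehat{H}$.
Define $f(2^i) = b_i$ for $i \ge 0$, and $f(n) = 1$ for all other $n$.
Put $f_i = u^{-2^i} f u^{2^i}$.
For $i \ge 1$ the supports of $f_i$ and $f_0$ can meet only at $0$.
So $[f_i, f_0]$ is supported at $0$ and has value $[b_i, b_0]$ there.
Thus $a_i \mapsto [f_i, f_0]$ embeds $A$ in $\langle f, u \rangle$.
\end{proof}

\medskip

\subsection{Two groups built from the figure-eight knot}
\label{start}

From now on $A$ is left-orderable, has no generalized torsion, and is generated by $a_1, \dots, a_r$.
We use the notation of Example~\ref{figure_eight} for every copy of $L$.

\begin{lemma}
\label{V0}
There is an admissible pair $(V_0, K_0)$ with $K_0 \cong \Z$ such that $V_0$ is finitely generated, contains $A$, and is normally generated by $K_0$.
Each nontrivial element of $K_0$ has a conjugate in $V_0 - K_0$.
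\end{lemma}

\begin{proof}
Let $A' = A * \langle t \rangle$, and put $t_0 = t$ and $t_i = a_i t$ for $1 \le i \le r$.
These elements generate $A'$, and $A' = A * \langle t_i \rangle$ for each $i$.
By Theorem~\ref{convex_vertex}, each $\langle t_i \rangle$ is convex in $A'$, and so $A'$ is left-orderable.
By \cite{IMT}, $A'$ has no generalized torsion.

Let $V_0$ be the fundamental group of the following star of groups.
The center is $D = A' \times \langle x \rangle$, where $\langle x \rangle \cong \Z$.
For $0 \le i \le r$ there is a leaf $L$, attached along $T$ by $\mu = x$ and $\lambda = t_i$.
Put $K_0 = \langle x \rangle$, ordered so that $x > 1$.
Killing $x$ kills each leaf, hence each $t_i$, hence $V_0$.
A nontrivial power of $\mu$ is not central in $L$, and it has a conjugate outside $\langle \mu \rangle$ because conjugation preserves $\tau$.

All edge groups are convex in their vertex groups, and $K_0$ is convex in $D$.
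So $K_0$ is convex in $V_0$.
It remains to find a suitable cone for each $g \ne 1$.

The maps $\tau$ on the leaves extend to $\tau : V_0 \to \Z$ with $\tau(A') = 0$.
If $\tau(g) \ne 0$, use the cone $\{ \tau > 0 \}$.
If $g$ is hyperbolic, use Lemma~\ref{hyperbolic}.
So we may assume that $g$ lies in $A'$ or in the commutator subgroup of a leaf.
Let $\sigma : A' \to \Z$ be the exponent sum of $t$.
The cone $\{ a \in A' \mid \sigma(a) > 0 \}$ of $D$ is compatible with the cones $P_\lambda$ of the leaves, and it misses $K_0$.
By Lemma~\ref{elliptic}, this deals with all remaining $g$ except those in $\ker \sigma$.
For $g \in \ker \sigma$, the nonempty products of $A'$--conjugates of $g$ form a cone of $D$ inside $\ker \sigma$.
It misses $K_0$ and all edge groups, so it is compatible with the empty cones of the leaves.
\end{proof}

The second group is perfect.
As in Higman's group \cite{Hig}, this is arranged by a cycle of generators, each lying in the normal closure of the preceding one.

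\begin{lemma}
\label{V1}
There is an admissible pair $(V_1, K_1)$ with $V_1$ finitely generated and $K_1 = N_0 \times K_0 \ne V_1$, such that:
\begin{itemize}
\item $K_0 \cong \Z$, and an element of $K_1$ with nontrivial $K_0$--coordinate has the sign of that coordinate.
\item $V_1$ is normally generated by $[N_0, N_0]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z \cong \Z^5$ have basis $x_1, \dots, x_5$, with indices modulo $5$, and let $L_1, \dots, L_5$ be copies of $L$.
Let $V_1$ be the fundamental group of the star with center $Z$ and leaves
\[
L_1, \quad L_2 \times \langle x_1 \rangle, \quad L_3, \quad L_4, \quad L_5,
\]
in which the meridian and the longitude of $L_i$ are identified with $x_i$ and $x_{i+1}$.
The edge group is $\langle x_1, x_2, x_3 \rangle$ for the second leaf, and $\langle x_i, x_{i+1} \rangle$ for the other leaves $L_i$.
Put $N_0 = L_2$ and $K_0 = \langle x_1 \rangle$, so that $K_1$ is the second leaf.
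Order $K_1$ first by the exponent of $x_1$, and then by $P_\mu \cup P_\lambda$.
Let $C_1$ be the positive cone.

The subgroup $[N_0, N_0]$ contains $x_3$.
Killing $x_i$ kills $L_i$, and hence $x_{i+1}$.
So $[N_0, N_0]$ normally generates $V_1$.

Each edge group is a direct summand of $Z$ and is convex in its leaf.
Hence $K_1$ is convex in $V_1$, and Lemma~\ref{hyperbolic} provides cones for the hyperbolic elements.
If $g \in Z$ lies in no edge group, then neither does any positive power of $g$.
So $\{ g^n \mid n > 0 \}$ is compatible with the empty cones of the leaves.

It remains to treat the elements of the leaves.
Define cones in $Z$ by
\begin{align*}
Q_{\mathrm{I}} &= \{ x_1^a x_2^b x_3^c x_4^d \mid (a,b,c) > (0,0,0) \text{ lexicographically},\ d \in \Z \}, \\
Q_{\mathrm{II}} &= \{ x_4^a x_5^b \mid a > 0,\ b \in \Z \}, \\
Q_{\mathrm{III}} &= \{ x_5^a x_1^b \mid a > 0,\ b \in \Z \}.
\end{align*}
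By the formulas in Example~\ref{figure_eight}, each row of the following table is a compatible family.
\[
\begin{array}{c|ccccc}
Z & L_1 & K_1 & L_3 & L_4 & L_5 \\ \hline
Q_{\mathrm{I}} & P_\mu \cup P_\lambda & C_1 & P_\mu & \emptyset & P_\lambda \\
Q_{\mathrm{II}} & \emptyset & \emptyset & P_\lambda & P_\mu & \emptyset \\
Q_{\mathrm{III}} & \emptyset & \emptyset & \emptyset & P_\lambda & P_\mu
\end{array}
\]
Every nontrivial element of a leaf, or its inverse, occurs in some row.
By Lemma~\ref{elliptic}, each row extends to a cone of $V_1$ which meets $K_1$ in $C_1$ or in $\emptyset$.
\end{proof}

We identify the two groups called $K_0$ by setting $x = x_1$.

\medskip

\subsection{Enlargement of the edge group}
\label{enlargement}

Call a bi-ordering of $N \rtimes K$ \emph{lexicographic} if $\nu k$ has the sign of $k$ whenever $\nu \in N$ and $1 \ne k \in K$.
Starting from the two pairs above, we construct countable admissible pairs $(V_n, K_n)$ for all $n \ge 0$ such that
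\[
V_n \le V_{n+2}, \qquad K_{n+1} = N_n \rtimes K_n,
\]
and such that the order of $K_{n+1}$ is lexicographic and extends that of $K_n$.

Suppose that $(V_n, K_n)$ and $(V_{n+1}, K_{n+1})$ are given.
Choose a $V_n$--invariant total order $<_n$ on $V_n/K_n$; the choice will be specified in Subsection~\ref{proof_main}.
We write $o$ for the trivial coset in any coset space.
The group $K_n$ acts on $N_n$ by conjugation, preserving its order.
Induce this action up to $V_n$, and put
\[
B_n = \bigoplus_{z \in V_n/K_n} N_{n,z}, \qquad V_{n+2} = B_n \rtimes V_n.
\]
Explicitly, $B_n$ is the group of functions $f : V_n \to N_n$ which are supported on finitely many cosets and satisfy $f(vk) = k^{-1} f(v) k$ for $k \in K_n$.
The group $V_n$ acts by left translation, and $N_{n,z}$ consists of the functions supported on $z$.
We identify $N_{n,o}$ with $N_n$ by $f \mapsto f(1)$.
This embeds $K_{n+1} = N_n \rtimes K_n$ in $V_{n+2}$, and
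\begin{equation}
\label{translate}
y N_n y^{-1} = N_{n, yo} \quad \text{for } y \in V_n.
\end{equation}
Define
\[
N_{n+1} = \bigoplus_{z <_n o} N_{n,z}, \qquad
K_{n+2} = \Big( \bigoplus_{z \le_n o} N_{n,z} \Big) \rtimes K_n = N_{n+1} \rtimes K_{n+1}.
\]
Inside $V_{n+2}$ we then have
\begin{equation}
\label{stable}
V_n \cap K_{n+2} = K_n.
\end{equation}

By \eqref{translate}, the order of $N_n$ gives a well-defined order on each $N_{n,z}$.
Give a nontrivial element of $B_n$ the sign of its coordinate at the largest point of its support.
The set $B_n^+$ of positive elements is a cone in $V_{n+2}$.
Order $K_{n+2}$ first by the projection to $K_n$, and then by $B_n^+$.
This extends the order of $K_{n+1}$.
It is lexicographic for $N_{n+1} \rtimes K_{n+1}$, since $o$ is the largest index that occurs in $K_{n+2}$.
Let $C_n$ denote the positive cone of $K_n$.

\begin{lemma}
\label{step}
The pair $(V_{n+2}, K_{n+2})$ is admissible.
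\end{lemma}

\begin{proof}
Let $p : V_{n+2} \to V_n$ be the projection.
The subgroup $D = p^{-1}(K_n) = B_n \rtimes K_n$ is convex in $V_{n+2}$.
The coset space $D/K_{n+2}$ is identified with the bi-ordered group $\bigoplus_{z >_n o} N_{n,z}$.
On it $B_n$ acts by left translation through the coordinate projection, and $K_n$ acts by conjugation.
Both actions preserve the order.
So $K_{n+2}$ is convex in $D$, and hence in $V_{n+2}$.

Let $P$ be a cone in $V_n$.
If $P \cap K_n = \emptyset$, then $p^{-1}(P)$ is a cone which misses $K_{n+2}$.
If $P \cap K_n = C_n$, then $p^{-1}(P) \cup B_n^+$ is a cone which meets $K_{n+2}$ in $C_{n+2}$.
Since $(V_n, K_n)$ is admissible, one of these cones contains $g$ or $g^{-1}$ whenever $p(g) \ne 1$.
If $1 \ne g \in B_n$, any cone of the second kind will do, and there is at least one.
\end{proof}

This completes the induction. Now put
\[
G_n = V_n *_{K_n} V_{n+1}.
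\]

\begin{lemma}
\label{stages}
The subgroup $K_n$ is convex in $V_n$ and in $V_{n+1}$, and $G_n$ is left-orderable and has no generalized torsion.
The inclusion $V_n \le V_{n+2}$ and the identity of $V_{n+1}$ induce a surjection $G_n \to G_{n+1}$.
\end{lemma}

\begin{proof}
The coset space $K_{n+1}/K_n$ is identified with $N_n$, and $K_{n+1}$ preserves its order.
So $K_n$ is convex in $K_{n+1}$, and $(V_{n+1}, K_n)$ is admissible.
Now apply Lemma~\ref{amalgam}.

The two maps agree on $K_n$, so they define a homomorphism.
By \eqref{translate}, $V_{n+2}$ is generated by $V_n$ and $N_n$.
Since $N_n \le K_{n+1} \le V_{n+1}$, the homomorphism is onto.
\end{proof}

\medskip

\subsection{Proof of Theorem~\ref{main}}
\label{proof_main}

By Lemma~\ref{two_generators}, we may assume that $A$ is finitely generated, so that the construction above applies.
Let $G$ be the direct limit of $G_0 \to G_1 \to \cdots$.
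Then
\[
G = E *_K O, \quad \text{where} \quad E = \bigcup_i V_{2i}, \quad O = \bigcup_i V_{2i+1}, \quad K = \bigcup_n K_n.
\]
In particular every $V_n$ embeds in $G$, so $G$ is infinite and contains $A$.
It is a quotient of $G_0$, so it is finitely generated.
By Lemmas~\ref{V0} and \ref{V1}, it is normally generated by $[N_0, N_0]$.
By \eqref{stable} we have $V_n \cap K = K_n$ for all $n$, however the orders $<_n$ are chosen.

We now choose these orders.
A \emph{route} is a sequence $(y_1, \dots, y_m)$ of odd length, with $y_i \in E - K$ for odd $i$ and $y_i \in O - K$ for even $i$.

\begin{claim}
\label{routes}
The orders can be chosen so that for every route $(y_1, \dots, y_m)$ there is an even $n \ge 2$ with
\begin{equation}
\label{descend}
y_i \in V_{n+i-1} \quad \text{and} \quad y_i o <_{n+i-1} o \qquad (1 \le i \le m).
\end{equation}
\end{claim}

\begin{proof}
Suppose that $V_0, \dots, V_{n+1}$ have been constructed, where $n \ge 2$ is even.
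The routes with entries in $V_n \cup V_{n+1}$ are the odd-length sequences alternating between $V_n - K_n$ and $V_{n+1} - K_{n+1}$, starting with the former.
So they form a countable set which does not depend on later choices.
Given one of them, we can devote the next $m$ choices to it.
Indeed, $y_i \in V_{n+i-1} - K_{n+i-1}$, so any invariant order on $V_{n+i-1}/K_{n+i-1}$, or else its reverse, satisfies \eqref{descend}.
After one more arbitrary choice we are again at an even index.
Every route has its entries in $V_n \cup V_{n+1}$ for all large even $n$, so a diagonal enumeration deals with all routes.
\end{proof}

\begin{claim}
\label{limit}
$G$ is left-orderable, has no generalized torsion, and has an element of stable commutator length at least $\frac{1}{2}$.
\end{claim}

\begin{proof}
Any finite set of relations in $G$ already holds in some $G_n$, and lifts of nontrivial elements are nontrivial.
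So a generalized torsion element of $G$ would give one in some $G_n$, contrary to Lemma~\ref{stages}.

A group fails to be left-orderable exactly when it has nontrivial elements $g_1, \dots, g_l$ such that,
for every choice of signs, the semigroup generated by $g_1^{\varepsilon_1}, \dots, g_l^{\varepsilon_l}$ contains $1$; see \cite{CR}.
This too involves only finitely many relations, so $G$ is left-orderable.

Finally, let $g = yy'$ with $y \in V_0 - K_0$ and $y' \in V_1 - K_1$.
Then $g$ is hyperbolic in every $G_n$.
If $g^k$ is a product of $c$ commutators in $G$, then the same holds in some $G_n$, and Lemma~\ref{hyperbolic} gives $c \ge (k+1)/2$.
\end{proof}

It remains to prove that $G$ is simple.
Let $R$ be a nontrivial normal subgroup of $G$.

\begin{claim}
\label{route_in_R}
There is a route $(y_1, \dots, y_m)$ with $y_m \cdots y_1 \in R$.
\end{claim}

\begin{proof}
We first find an element of $R - K$.
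Suppose that $1 \ne g \in R \cap K$.
If $g \in K_0$, then $g$ has a conjugate in $V_0 - K_0$ by Lemma~\ref{V0}.
Otherwise $g = \nu k$ for some $n$, with $1 \ne \nu \in N_n$ and $k \in K_n$.
Since $V_n \ne K_n$, there is $y \in V_n$ with $yo >_n o$.
The $B_n$--component of $ygy^{-1}$ is a nontrivial element of $N_{n,yo}$, so $ygy^{-1} \in V_{n+2} - K_{n+2}$.
In both cases a conjugate of $g$ lies outside $K$.

So $R$ contains a reduced word $g = g_1 \cdots g_l$ with $l \ge 1$, whose letters alternate between $E - K$ and $O - K$.
We need such a word with both end letters in $E$.
If both lie in $O$, conjugate by an element of $E - K$.
If only one does, we may replace $g$ by $g^{-1}$ and assume that $g_1 \in E$ and $g_l \in O$.
The index of $K$ in $E$ is infinite, so there is $c \in E - K$ with $cg_1 \notin K$.
Then $cgc^{-1} = (cg_1) g_2 \cdots g_l c^{-1}$ has the required form.
\end{proof}

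\begin{claim}
\label{is_simple}
$R = G$.
\end{claim}

\begin{proof}
Take $h = y_m \cdots y_1 \in R$ as in Claim~\ref{route_in_R}, and $n$ as in Claim~\ref{routes}.
By \eqref{translate} and \eqref{descend} we have $y_i N_{n+i-1} y_i^{-1} \le N_{n+i}$ for each $i$.
Hence
\begin{equation}
\label{pushed}
h N_n h^{-1} \le N_{n+m}.
\end{equation}
Choose $y \in V_{n-1}$ with $yo <_{n-1} o$.
Both $n-1$ and $n+m$ are odd, so $y \in V_{n+m} - K_{n+m}$.
Thus $N_{n+m}$ and $y N_{n+m} y^{-1}$ are different summands of $B_{n+m}$, and they commute.
Since $h \in R$, it follows from \eqref{pushed} that $N_n$ and $y N_n y^{-1}$ commute in $G/R$.

On the other hand, in $V_{n+1}$ we have
\[
N_n = \bigoplus_{z <_{n-1} o} N_{n-1, z}, \qquad y N_n y^{-1} = \bigoplus_{z <_{n-1} yo} N_{n-1, z}.
\]
Since $y^2 o <_{n-1} yo <_{n-1} o$, both groups contain $N_{n-1, y^2 o} = y^2 N_{n-1} y^{-2}$.
So the image of $N_{n-1}$ in $G/R$ is abelian.
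By \eqref{translate} and induction, every $N_j$ contains a conjugate of $N_0$.
Therefore $[N_0, N_0] \le R$, and $R = G$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{continuum}]
The first assertion is a special case of Theorem~\ref{main}.
For the second, apply the proof of Lemma~\ref{two_generators} to the enumerations $a_1, a_2, \dots$ of an infinite cyclic group in which repetitions are allowed.
The element $[f_i, f_0]$ is a fixed word in $f$ and $u$, and it is trivial exactly when $a_i$ is.
So we obtain continuum many normal subgroups of the free group of rank two whose quotients satisfy the hypothesis of Theorem~\ref{main}.
Each of them is the kernel of a homomorphism to one of our simple groups.
A countable group receives only countably many homomorphisms from this free group, so continuum many isomorphism classes of simple groups must occur.
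\end{proof}

\begin{remark}\
\label{limits}
\begin{enumerate}
\item
The edge group $K$ is bi-ordered, but the cones in the vertex groups cannot all be total, since $V_1$ is finitely generated and perfect.
This is why Definition~\ref{admissible} lets the cone depend on the element.
\item
We use the left-orderability of $A$ to order the coset spaces $V_n/K_n$.
By \cite{CC} it does not follow from the absence of generalized torsion.
\end{enumerate}
\end{remark}

Our method does not answer the following.

\begin{question}
Does every countable group without generalized torsion embed in a finitely generated simple group without generalized torsion?
Is there a finitely presented simple group without generalized torsion?
\end{question}

\bigskip

\section{Torus decompositions and the location of generalized torsion}
\label{JSJ}

\begin{proof}[Proof of Theorem~\ref{torus}]
(1)
Let $T$ be a boundary torus of $M_i$ coming from the decomposition.
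Then $\pi_1(T)$ is its own centralizer in $\pi_1(M_i)$.
This is standard for a hyperbolic piece.
For a Seifert piece with hyperbolic base, it holds because the boundary subgroups of the orbifold group are self-centralizing.
It is trivial for $T^2 \times I$.
The twisted $I$--bundle over the Klein bottle does not occur, since its group has generalized torsion.

Let $a \in \pi_1(M_i) - \pi_1(T)$, and choose $q \in \pi_1(T)$ with $[q, a] \ne 1$.
For $k_j \in \pi_1(T)$, the identity $[q, xy] = [q,x]\, x [q,y] x^{-1}$ shows that $[q, ak_1 \cdots ak_m]$ is a product of $m$ conjugates of $[q,a]$.
This product is nontrivial by hypothesis, so $ak_1 \cdots ak_m \ne 1$.
Thus $\pi_1(T)$ is relatively torsion-free, and Lemma~\ref{hyperbolic} shows that every generalized torsion element of $\pi_1(M)$ is elliptic.

(2)
For $p \ge 2$, let $E_p$ be the exterior of the twist knot with Alexander polynomial $pt^2 - (2p+1)t + p$.
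It is hyperbolic, and its fundamental group is bi-orderable \cite{CDN}.
The standard genus one Seifert surface gives the Lin presentation \cite{Lin, IMT2}
\[
\pi_1(E_p) = \langle a, b, t \mid t a^p t^{-1} = b^{-1} a^p,\ \ t b^{-1} a^{-1} t^{-1} = b^{-1} \rangle,
\]
in which $t$ is a meridian and $\lambda = b^{-1} a^{-p} b a^p$ is a longitude.
Put $g = b^{-1} a^{-1} b a$. Then
\begin{equation}
\label{longitude}
\lambda = g \, (a^{-1} g a) \cdots (a^{1-p} g a^{p-1}).
\end{equation}

Let $\Sigma_k$ be the sphere with $k$ holes.
Let $\Sigma_4 \times S^1$ have fiber $h$ and boundary sections $d_1, \dots, d_4$,
and let $\Sigma_3 \times S^1$ have fiber $h'$ and boundary sections $c_1, c_2, c_3$, all with the boundary orientation.
For $i = 1, 2, 3$, glue the $i$--th boundary tori by the orientation-reversing map $h \mapsto c_i$, $d_i \mapsto h'$.
Glue $E_p$ to the remaining torus so that $\lambda = h$.
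We obtain a closed orientable irreducible manifold $M^p$.
The fibers $h$ and $h'$ are not matched, so these three pieces form its torus decomposition.
Their groups are bi-orderable, and the hyperbolic piece distinguishes the manifolds $M^p$.

In $\pi_1(M^p)$ each $c_i$ is conjugate to $h = \lambda$, and $c_1 c_2 c_3 = 1$.
By \eqref{longitude}, a product of $3p$ conjugates of $g$ is trivial.

\begin{claim}
\label{nonperipheral}
The element $g$ is not conjugate in $\pi_1(E_p)$ into the peripheral subgroup.
\end{claim}

\begin{proof}
The Lin presentation is an HNN extension of the free group on $a, b$.
The associated subgroups are $\langle a^p, b \rangle$ and $\langle a^p, b' \rangle$, where $b' = b^{-1} a^{-1}$.
In each of the free bases $\{a, b\}$ and $\{a, b'\}$, the element $g$ is conjugate to the commutator of the basis or to its inverse.
So its cyclically reduced form has $a$--syllables with exponent $\pm 1$.
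Since $p \ge 2$, it is not conjugate in the free group into either associated subgroup.
Hence $g$ fixes exactly one vertex of the Bass--Serre tree, and its centralizer fixes that vertex too.
But a peripheral element commutes with a conjugate of $t$, which fixes no vertex.
\end{proof}

In particular $g \ne 1$, so $g$ is a generalized torsion element of $\pi_1(M^p)$.
In the tree of the torus decomposition, $g$ fixes a vertex corresponding to $E_p$, and by Claim~\ref{nonperipheral} it fixes no adjacent edge.
So it fixes no edge at all, which means that it is not conjugate into the group of any decomposing torus.
\end{proof}

\bigskip

\end{document}
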